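\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newcommand{\B}{\mathcal B}
\newcommand{\Bnt}{\mathcal B_n^\tau}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\N}{\mathbb N}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\gH}{\mathscr H}
\newcommand{\gD}{\mathscr D}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\fix}{fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
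\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Ideals and products of idempotents in twisted Brauer monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolinka and East calculated the ranks of the principal ideals of the twisted Brauer monoid $\Bnt$, and determined which ideals are idempotent-generated. We strengthen both parts of their theorem. We obtain a formula for the rank of every ideal, and we classify and count the generating sets of minimum size of every proper ideal. We then determine the least number of idempotents needed to factorise each element of each idempotent-generated ideal. As applications, we show that the ideal of diagrams of rank at most $r\leq n-2$ in the ordinary Brauer monoid $\B_n$ has idempotent depth exactly $1+\lceil\frac34\lceil\frac{2(r-1)}{n-r}\rceil\rceil$, and that it is NP-complete to decide whether a Brauer diagram is a product of two idempotents.

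\emph{Keywords}: Brauer monoids, twisted Brauer monoids, ideals, rank, products of idempotents, depth.

MSC: 20M20; 20M17, 05A18, 68Q17.
\end{abstract}

\section{Introduction}\label{sect:intro}

The \emph{Brauer algebras} \cite{Brauer1937} have bases of diagrams that are multiplied by stacking, with a scalar factor for each closed loop. Discarding the loops gives the finite \emph{Brauer monoid} $\B_n$, and keeping count of them gives the infinite \emph{twisted Brauer monoid} $\Bnt$. Maltcev and Mazorchuk \cite{MM} proved that the singular part of $\B_n$ is idempotent-generated, and East and Gray \cite{EG} found the ranks, idempotent ranks and smallest generating sets of its ideals. Dolinka and East \cite{DE} described the ideals of $\Bnt$, determined which are idempotent-generated, and calculated the ranks of the principal ones. They also treated one non-principal ideal, the complement of the group of units. Later studies of twisted diagram monoids have concerned identities \cite{KV}, involutions \cite{EM}, idempotent-generated submonoids \cite{DE2,EGMR} and general twisted products \cite{EGMR}. To our knowledge, the ranks of the remaining ideals of $\Bnt$ have not been calculated.

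Once a semigroup is known to be idempotent-generated, one would like to know how many idempotents a given element requires. For singular matrices, this was answered by Ballantine \cite{Ballantine}. For singular transformations of a finite set, Iwahori \cite{Iwahori} and Howie \cite{Howie1980} showed that the least number of idempotent factors of defect~$1$ is a simple statistic, the \emph{gravity}. Saito \cite{Saito} showed that, when all idempotents are allowed, the least number is the ratio of gravity to defect, rounded up, or one more than this. The closest result we know of for Brauer diagrams is in \cite{MM}, where lengths are studied with respect to a particular set of $\binom n2$ idempotents of $\B_n$ of rank $n-2$, and the maximum is shown to be $\floor{3n/2}-2$. These generators are not idempotents of $\Bnt$.

In this article we solve the rank problem for all ideals of $\Bnt$ (Theorem \ref{thm:rank}), and the length problem, with all idempotents allowed, for all elements (Theorem \ref{thm:length}). The first result comes from refining the arguments of \cite{DE}. The second needs different methods and occupies most of the article. An Euler characteristic calculation gives necessary conditions for a factorisation of given length to exist, and we show that these are sufficient by removing the hooks of a diagram one pair at a time.

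Section \ref{sect:prelim} contains definitions and the results we need from \cite{DE}. Section \ref{sect:main} has five subsections. In Section \ref{sect:rank}, we deal with ranks and generating sets. The necessary conditions just mentioned are obtained in Section \ref{sect:lower}, and their sufficiency in Section \ref{sect:upper}. Diagrams of rank $0$ behave differently, and are treated in Section \ref{sect:zero}. In Section \ref{sect:applications}, we give applications to idempotent depth and computational complexity, for both $\Bnt$ and $\B_n$.

\section{The twisted Brauer monoid}\label{sect:prelim}

Let $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For a finite set $X$, let $X'=\{x':x\in X\}$ be a disjoint copy, and let $\B_X$ be the set of perfect matchings of $X\cup X'$. These are called \emph{diagrams}, and we write $\B_n=\B_{[n]}$. A block of a diagram $\al$ is a \emph{transversal} $\{x,y'\}$, an \emph{upper hook} $\{x,y\}$ or a \emph{lower hook} $\{x',y'\}$. The number of transversals is $\rank(\al)$. If $\al\in\B_n$ has rank $r$, then it has $s$ hooks of each kind, where $n=r+2s$. We write $I(n)$ for the set of possible ranks, and $D_r$ for the set of diagrams of rank $r$. The set $D_n$ is the symmetric group $\Sn$, and all other diagrams are \emph{singular}.

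The \emph{product graph} of $\al,\be\in\B_n$ is formed by identifying the lower row of $\al$ with the upper row of $\be$. The paths joining outer vertices define $\al\be$. The other connected components are \emph{loops}, and their number is denoted $\tau(\al,\be)$. The twisted Brauer monoid is $\Bnt=\N\times\B_n$, with product
\[
(i,\al)\star(j,\be)=(i+j+\tau(\al,\be),\al\be).
\]
We call $i$ the \emph{level} of $(i,\al)$, and identify $\al$ with $(0,\al)$. The level of $\al_1\star\cdots\star\al_m$ is thus the number of loops in the stack of $\al_1,\ldots,\al_m$. The rank of a product is at most that of each factor, and $\tau(\al,\be)$ is at most the number of upper hooks of $\be$. Exchanging the two rows gives an involution $\al\mapsto\al^*$, which reverses both products. For diagrams $\al,\be$ on disjoint sets, we write $\al\oplus\be$ for their union. Products of such sums are calculated one summand at a time, and the numbers of loops are added. The identity of $\B_X$ is $1_X$.

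All idempotents of $\Bnt$ have level $0$. We call them \emph{twisted idempotents}; they are the idempotents $\ve$ of $\B_n$ with $\tau(\ve,\ve)=0$. We write $\gen\Gamma$ for the subsemigroup of $\Bnt$ generated by $\Gamma$. The \emph{rank} of a semigroup is the least size of a generating set. Ideals are assumed non-empty. For Green's relations and other background, see \cite{HowieBook}. For $r=n-2s\in I(n)$ and $k\in\N$, put
\[
D_{r;k}=\{k\}\times D_r,\quad I_{r;k}=\{(i,\al):i\geq k,\ \rank(\al)\leq r\},\quad \rho_{nr}=\frac{n!}{2^ss!\,r!},\quad \de_{nr}=\rho_{nr}^2\,r!.
\]

\begin{prop}[Dolinka and East {\cite[Section 3]{DE}}]\label{prop:DE}
Let $n\geq3$.
\begin{itemize}
\item[\rm(i)] The $\gD$-classes of $\Bnt$ are the sets $D_{r;k}$, and each element of $D_{r;k}$ generates the ideal $I_{r;k}$. Two elements of $D_{r;k}$ are $\gR$-related (resp., $\gL$-related) if and only if they have the same upper (resp., lower) hooks. There are $\rho_{nr}$ classes of each kind in $D_{r;k}$, and its $\gH$-classes have size $r!$.
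\item[\rm(ii)] If $\al\in D_r$ and $r>0$, then $\al\star\be=\al$ for some $\be\in D_r$.
\item[\rm(iii)] If $\al\in D_0$, then $\al\star\be=\al$ for some $\be\in D_2$, and $\al\star\ga=(1,\al)$ for some $\ga\in D_0$.
\item[\rm(iv)] If $0<r<n$, then $I_{r;0}$ is generated by the twisted idempotents of $D_r$.
\end{itemize}
\end{prop}

The result we will strengthen is the following.

\begin{thm}[Dolinka and East {\cite[Theorem 3.20 and Remark 3.21]{DE}}]\label{thm:DE}
For $n\geq3$,
\[
\rank(I_{r;k})=\begin{cases}
4&\text{if $r=n$ and $k=0$}\\
\rho_{nr}&\text{if $0<r<n$ and $k=0$}\\
(k+1)\de_{n0}&\text{if $r=0$}\\
k\sum_{t\in I(r)}\de_{nt}&\text{if $r,k>0$.}
\end{cases}
\]
The idempotent-generated ideals of $\Bnt$ are the $I_{r;0}$ with $0<r<n$, and such an ideal is generated by $\rho_{nr}$ idempotents.
\end{thm}

\section{Generating sets and factorisations}\label{sect:main}

\subsection{Small generating sets}\label{sect:rank}

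Throughout this subsection, $n\geq3$. A \emph{cross-section} of $D_q$ is a subset containing exactly one element of each $\gR$-class and exactly one element of each $\gL$-class of $D_q$. The next lemma belongs to the circle of ideas in \cite{Gray,EG}; we give a direct proof.

\begin{lemma}\label{lem:cross}
If $0<q<n$, then every cross-section $A$ of $D_q$ generates $I_{q;0}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the bipartite graph on the $\gR$-classes and $\gL$-classes of $D_q$, in which $R$ and $L$ are adjacent when $R\cap L$ contains a twisted idempotent. By Proposition \ref{prop:DE}(i) and \cite[Proposition 2.3.7]{HowieBook}, for $\al,\be\in D_q$ we have $\al\star\be\in D_q$ if and only if $L_\al$ is adjacent to $R_\be$, and then $\al\star\be\in R_\al\cap L_\be$. So Proposition \ref{prop:DE}(iv) shows that $\Delta$ is connected. It is also regular, since its two sides have equal size and conjugation by $\Sn$ is transitive on each.

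Fix $\al\in A$. Let $Y$ be the set of $\gL$-classes that meet $R_\al\cap\gen A$, and let $N(Y)$ be its set of neighbours. If $R\in N(Y)$ and $\be\in A\cap R$, then $L_\be\in Y$. Since $R\mapsto L_\be$ is injective, $|N(Y)|\leq|Y|$. By regularity, every edge at $N(Y)$ then ends in $Y$, so by connectedness $Y$ contains all the $\gL$-classes. Thus $\gen A$ meets every $\gH$-class of $D_q$. The group $\gH$-classes are finite, so $\gen A$ contains their identities, and Proposition \ref{prop:DE}(iv) applies.
\end{proof}

Now let $I$ be a proper ideal of $\Bnt$. For $r\in I(n)$, let $k_r$ be the least $k$ with $D_{r;k}\subseteq I$, or $\infty$ if there is none. Then $k_r$ is non-decreasing in $r$, and $I=\{(i,\al):i\geq k_{\rank(\al)}\}$. Put $\theta=1$ if $n$ is even and $k_0<k_2$, and $\theta=0$ otherwise. Let $M$ be the union of the classes
\[
D_{r;l}\quad(k_r\leq l<2k_r<\infty),\qquad\text{together with $D_{0;2k_0}$ if $\theta=1$.}
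\]
If $k_r=0$ for some $r>0$, let $q$ be the greatest such $r$, and put $J=I_{q;0}$; note that $q<n$. Otherwise, put $J=\emptyset$. In either case $M\cap J=\emptyset$.

\begin{lemma}\label{lem:M}
We have $I=\gen{M\cup J}$, and every generating set of $I$ contains $M$.
\end{lemma}

\begin{proof}
Let $(l,\al)\in I\sm(M\cup J)$ have rank $r$. If $r>0$ or $\theta=0$, then $k_r\geq1$ and $l\geq2k_r$. By Proposition \ref{prop:DE}(ii) and (iii), we have $(l,\al)=(l-k_r,\al)\star(k_r,\be)$, where $\be$ has rank $r$ if $r>0$, and rank $2$ if $r=0$ (in which case $k_2=k_0$). If $r=0$ and $\theta=1$, then $l\geq2k_0+1$, and $(l,\al)=(l-k_0-1,\al)\star(k_0,\ga)$ with $\ga\in D_0$. In each case the factors belong to $I$ and have level less than $l$, so the first assertion follows by induction.

If a product of two elements of $I$ lies in $D_{r;l}$, then both factors have level at least $k_r$, so $l\geq2k_r$. If $r=0$, $\theta=1$ and $l=2k_0$, then both have level $k_0$, and hence rank $0$. But then their product graph has a loop, and $l>2k_0$, a contradiction. So no element of $M$ is a product of two elements of $I$.
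\end{proof}

\begin{thm}\label{thm:rank}
Let $I$ be any proper ideal of $\Bnt$, where $n\geq3$. In the above notation,
\[
\rank(I)=\sum_{r:\,k_r<\infty}k_r\de_{nr}+\begin{cases}\rho_{nq}&\text{if $J\neq\emptyset$}\\ \theta\,\de_{n0}&\text{if $J=\emptyset$,}\end{cases}
\]
where the last term is read as $0$ for odd $n$. If $J=\emptyset$, then $M$ is the unique generating set of minimum size. Otherwise, the generating sets of minimum size are precisely the sets $M\cup A$, with $A$ a cross-section of $D_q$, and there are $\rho_{nq}!\,(q!)^{\rho_{nq}}$ of them.
\end{thm}

\begin{proof}
The case $J=\emptyset$ is Lemma \ref{lem:M}. Suppose $J\neq\emptyset$, so that $\theta=0$. Each set $M\cup A$ generates $I$, by Lemmas \ref{lem:cross} and \ref{lem:M}. If $\al\in D_q$ is a product of elements of $I$, then all factors have level $0$ and rank at least $q$, so they lie in $D_q$. The first is therefore $\gR$-related to $\al$, and the last is $\gL$-related to $\al$. Thus every generating set contains $M$ and meets every $\gR$- and $\gL$-class of $D_q$. This gives the formula and the classification. To choose a cross-section, we match the $\gR$-classes with the $\gL$-classes, and pick one element from each of the resulting $\gH$-classes.
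\end{proof}

\begin{rem}
Taking the finite $k_r$ all equal gives the last three cases of Theorem \ref{thm:DE}. Taking $k_n=1$ and $k_r=0$ for $r<n$ gives the formula $\rank(\Bnt\sm\Sn)=n!+\binom n2$ of \cite[Theorem 3.22]{DE}.
\end{rem}

\subsection{Components and lower bounds}\label{sect:lower}

The \emph{length} $\len(i,\al)$ is the least $m\geq1$ for which $(i,\al)$ is a $\star$-product of $m$ twisted idempotents. Since a factor may be repeated, $(i,\al)$ is then a product of any larger number of them. In this subsection and the next, we allow any $n\geq1$.

The \emph{closure} of $\al\in\B_n$ is the multigraph obtained from $\al$ by adding an edge $\{x,x'\}$ for each $x\in[n]$. It is a disjoint union of circuits, possibly of length $2$. Each circuit has vertex set $C\cup C'$ for some $C\subseteq[n]$, and we call $C$ a \emph{component} of $\al$. A component with no hooks is a \emph{cycle}, and a cycle of size $1$ is a \emph{fixed point}. A union $B$ of components is an \emph{invariant set}; equivalently, $\al$ restricts to a diagram on $B$. We write $r(B)$, $s(B)$ and $c(B)$ for the numbers of transversals, upper hooks and components of this restriction, and put
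\[
\phi(B)=r(B)+c(B)-2.
\]
When $B=[n]$, we write $r(\al)$, $s(\al)$, $c(\al)$ and $\phi(\al)$. The next lemma is known from \cite{DEEFHHL}.

\begin{lemma}\label{lem:idem}
A diagram $\ve$ is an idempotent of $\B_n$ if and only if each component has at most one transversal. It is a twisted idempotent if and only if each component has exactly one.
\end{lemma}

\begin{proof}
We may assume $c(\ve)=1$. If $\rank(\ve)=0$, then $\ve^2=\ve$ and $\tau(\ve,\ve)\geq1$. Otherwise, let $\{x,y'\}$ be a transversal. If $\ve^2=\ve$, then the middle vertices $y$ and $x$ of the product graph are joined by a (possibly trivial) path of hooks. This path and $\{x,y'\}$ trace out the whole circuit of the closure, so there is no other transversal. Conversely, if there is no other, then the circuit gives such a path through all the middle vertices, and so $\ve\star\ve=\ve$.
\end{proof}

Our lower bounds come from an analogue of Ree's inequality for permutations \cite{Ree}, which is also proved by constructing a surface.

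\begin{lemma}\label{lem:Euler}
Suppose $\al_1\star\cdots\star\al_m=(i,\al)$, and that no non-empty proper subset of $[n]$ is invariant for all of $\al_1,\ldots,\al_m$. Then
\[
n+c(\al)+i-2\leq\sum_{l=1}^m\big(n-c(\al_l)\big).
\]
\end{lemma}

\begin{proof}
Draw the $\al_l$ on disjoint vertex sets $\{x_l,x_l':x\in[n]\}$, and colour their edges red. Add blue edges $\{x_l,x_l'\}$ and green edges $\{x_l',x_{l+1}\}$, with subscripts modulo $m$. We obtain a multigraph with $2nm$ vertices and $3nm$ edges, with one edge of each colour at each vertex. By hypothesis, it is connected. There are $n$ blue-green circuits, $\sum_lc(\al_l)$ red-blue circuits, and $c(\al)+i$ red-green circuits. Attaching a disc along each of these gives a closed connected surface. Its Euler characteristic is at most $2$, so
\[
2nm-3nm+n+\sum_lc(\al_l)+c(\al)+i\leq2.\qedhere
\]
\end{proof}

\begin{defn}\label{defn:adm}
Let $m\geq1$. We say $(i,\al)\in\Bnt$ is \emph{$m$-admissible} if there is a partition of $[n]$ into invariant sets $B$ of $\al$, each with $r(B)\geq1$, and there are numbers $i_B\in\N$ with sum $i$, such that
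\begin{equation}\label{eq:adm}
i_B\leq(m-1)s(B)\qquad\text{and}\qquad\phi(B)+i_B\leq2(m-1)s(B)
\end{equation}
for each part $B$.
\end{defn}

\begin{rem}\label{rem:absorb}
If $m\geq2$ and $\rank(\al)\geq1$, we may also allow parts $B$ with $r(B)=0$ that satisfy just the first inequality in \eqref{eq:adm}. Indeed, such a part has $c(B)\leq s(B)$, so $c(B)+i_B\leq2(m-1)s(B)$. Adjoining it to a part of positive rank therefore preserves \eqref{eq:adm}.
\end{rem}

\begin{prop}\label{prop:necessary}
Suppose $\rank(\al)\geq1$ and $(i,\al)=\ve_1\star\cdots\star\ve_m$, where the $\ve_l$ are idempotents of $\B_n$. If $m=1$, suppose also that $\ve_1$ is a twisted idempotent. Then $(i,\al)$ is $m$-admissible.
\end{prop}

\begin{proof}
If $m=1$, use the partition into components and Lemma \ref{lem:idem}. For $m\geq2$, partition $[n]$ into the minimal non-empty sets that are invariant for every $\ve_l$. Each part $B$ is invariant for $\al$. Let $\eta_l$ be the restriction of $\ve_l$ to $B$, and let $i_B$ be the level of $\eta_1\star\cdots\star\eta_m$, so that $\sum i_B=i$. Since $r(\eta_l)\geq r(B)$, we have $s(\eta_l)\leq s(B)$. So each of the $m-1$ multiplications creates at most $s(B)$ loops, giving the first inequality in \eqref{eq:adm}. By Lemma \ref{lem:idem}, $c(\eta_l)\geq r(\eta_l)\geq r(B)$, so $|B|-c(\eta_l)\leq2s(B)$. Lemma \ref{lem:Euler} now gives
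\[
r(B)+2s(B)+c(B)+i_B-2\leq2m\,s(B),
\]
which is the second inequality. Parts of rank $0$ are covered by Remark \ref{rem:absorb}.
\end{proof}

\subsection{Short factorisations}\label{sect:upper}

We now prove the converse of Proposition \ref{prop:necessary}. For a $2$-subset $U=\{u,v\}$ of $[n]$, let $e_U=e_{uv}$ be the diagram with hooks $U$ and $U'$ that fixes every other point. Writing $(v\,x)\in\Sn$ for a transposition, we have, for distinct $u,v,x$,
\begin{equation}\label{eq:e}
e_{uv}\star e_{ux}=(v\,x)e_{ux},\qquad e_{uv}\star e_{uv}=(1,e_{uv}),\qquad e_{uv}e_{ux}=e_{uv}e_{vx}e_{ux}.
\end{equation}
By Lemma \ref{lem:idem}, $e_{uv}e_{ux}$ is a twisted idempotent. A \emph{walk} is a sequence $U_0,\ldots,U_f$ of $2$-subsets in which consecutive terms share exactly one point; compare the connected sequences of \cite{MM}. By \eqref{eq:e}, the product $e_{U_0}\cdots e_{U_f}$ has rank $n-2$ and lower hook $U_f'$.

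\begin{lemma}\label{lem:walk}
Let $U_0,\ldots,U_f$ be a walk with $f\geq1$, and put $\ga=e_{U_0}\cdots e_{U_f}$. If $0\leq j\leq m-1$ and $f+j\leq2m-1$, then $(j,\ga)$ is a product of $m$ twisted idempotents of rank $n-2$.
\end{lemma}

\begin{proof}
The last identity in \eqref{eq:e} lets us lengthen the walk one term at a time without changing $\ga$. So we may replace it by a walk $V_1,\ldots,V_{2m-j}$. Note that $j+2\leq2m-j$. Repeat each of $V_2,\ldots,V_{j+1}$, and pair off the resulting $2m$ terms:
\[
(V_1,V_2),\ (V_2,V_3),\ \ldots,\ (V_{j+1},V_{j+2}),\ (V_{j+3},V_{j+4}),\ \ldots,\ (V_{2m-j-1},V_{2m-j}).
\]
Each pair $(V,W)$ gives a twisted idempotent $e_Ve_W$. By \eqref{eq:e}, their product is $(j,\ga)$.
\end{proof}

The next lemma combines two factorisations without increasing the number of factors. It uses the familiar splitting of an idempotent in a category; see \cite{Kauffman} for this point of view on diagram monoids.

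\begin{lemma}\label{lem:combine}
Let $\ga\in D_{n-2}$ have lower hook $Z'$, let $X=[n]\sm Z$, and let $\be\in\B_X$. Suppose
\[
(j,\ga)=\ve_1\star\cdots\star\ve_m\qquad\text{and}\qquad(j_1,\be)=\eta_1\star\cdots\star\eta_m,
\]
for twisted idempotents $\ve_l\in D_{n-2}$ and twisted idempotents $\eta_l\in\B_X$ of rank $r$. Then $(j+j_1,\ga(\be\oplus1_Z))$ is a product of $m$ twisted idempotents of rank $r$.
\end{lemma}

\begin{proof}
We use diagrams whose two rows may differ, composed by stacking as before. Write $\ve_l=\lam_l\mu_l$, where $\lam_l$ has upper row $[n]$ and lower row $X'$, where $\mu_l$ has upper row $X$ and lower row $[n]'$, and where both have $n-2$ transversals. As $\lam_l$ has no lower hooks and $\mu_l$ has no upper hooks, no loop is created by multiplying on the left by $\lam_l$ or on the right by $\mu_l$. From $\ve_l\star\ve_l=\ve_l$ we obtain $\mu_l\lam_l=1_X$ and $\tau(\mu_l,\lam_l)=0$.

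We are free to replace $(\lam_l,\mu_l)$ by $(\lam_l\pi,\pi^{-1}\mu_l)$, for any permutation $\pi$ of $X$. Since $\ve_m$ has lower hook $Z'$, we may assume the transversals of $\mu_m$ are $\{x,x'\}$, for $x\in X$. Since $\rank(\ga)=n-2$, each $\mu_l\lam_{l+1}$ is a permutation. Making replacements for $l=m-1,\ldots,1$ in turn, we may assume $\mu_l\lam_{l+1}=1_X$ for all $l<m$. Then $\ga=\lam_1\mu_m$ and $j=\sum_{l<m}\tau(\mu_l,\lam_{l+1})$.

Each $\lam_l\eta_l\mu_l$ is a twisted idempotent of rank $r$, and the $\star$-product of these is $(j+j_1,\lam_1\be\mu_m)$. Finally, $\lam_1\be\mu_m=\lam_1\mu_m(\be\oplus1_Z)=\ga(\be\oplus1_Z)$.
\end{proof}

To apply this, we need to look more closely at components. Suppose $x$ lies in an upper hook of $\al$. Following the closure from $x$, away from this hook, gives a path
\[
x=x_0,\ x_0',\ x_1,\ x_1',\ \ldots,\ x_t,\ x_t',
\]
where each $\{x_l,x_{l-1}'\}$ is a transversal and $x_t'$ lies in a lower hook. We call this the \emph{chain} at $x$, and call $t(x)=t\geq0$ its \emph{size}. There are $2s(\al)$ chains. Hooks and chains alternate around the circuit of any component that is not a cycle, so each hook, upper or lower, meets two distinct chains. The chains of $\al^*$ are the reflections of those of $\al$.

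Suppose an upper hook $\{u,v\}$ of $\al$ is \emph{marked}, and let $x\in[n]\sm\{u,v\}$. The \emph{flip at $v$ with $x$} replaces $\al$ by $(v\,x)\al$. So the blocks $\{u,v\}$ and $\{x,y\}$, where $y\in[n]\cup[n]'$, become $\{u,x\}$ and $\{v,y\}$. The mark passes to $\{u,x\}$. We use three kinds of flip.
\begin{itemize}
\item \emph{Shortening.} Suppose $t(v)\geq1$, and let $\{x,v'\}$ be the first transversal of the chain at $v$. The flip splits off $v$ as a fixed point, and the rest of its component remains a single component. The new chain at $x$ has size $t(v)-1$, and the other chains are unchanged.
\item \emph{Merging.} Let $x$ lie outside the component of the marked hook. The flip joins the two circuits into one, and leaves the chain at $u$ unchanged. If $x$ lay in a cycle of size $d$, then the new chain at $x$ runs through that cycle and then along the old chain at $v$, so has size $d+t(v)$. If $x$ lay in an upper hook, then the chain at $x$ is unchanged.
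\item \emph{Closing.} Suppose $t(u)=0$, so there is a lower hook $\{u',x'\}$, and suppose $x\neq v$. Then $v,u,u',x',x,y$ are consecutive on a circuit. The flip splits off $\{u,x\}$ as a component of rank $0$, and the edge $\{v,y\}$ completes the rest to a single circuit.
\end{itemize}

\begin{lemma}\label{lem:peel}
Let $\al\in\B_n$ have $r(\al),s(\al)\geq1$, and put $w=\ceil{\phi(\al)/s(\al)}$. Then one of $\al,\al^*$ is equal to
\[
e_{U_0}\cdots e_{U_f}(\be\oplus1_F\oplus1_{U_f}),
\]
where $U_0,\ldots,U_f$ is a walk with $1\leq f\leq w+1$, where $F\subseteq[n]\sm U_f$, and where
\[
r(\be)\geq1,\qquad s(\be)=s(\al)-1,\qquad\phi(\be)\leq\phi(\al)-w.
\]
\end{lemma}

\begin{proof}
Write $r,s,c,\phi$ for the parameters of $\al$, and note that $0\leq w\leq\phi$. Let $T$ be the total size of the chains, so the cycles have total size $r-T$. Since $T\leq r\leq\phi+1\leq sw+1<2s(w+1)$, some chain has size at most $w$.

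We claim that, after replacing $\al$ by $\al^*$ if necessary, there is an upper hook $\{u,v\}$ such that $p=t(u)$ and $q=t(v)$ satisfy $p\leq q$ and $p\leq w$, and such that either
\begin{itemize}
\item[(A)] $p+q\geq\min(w,T/s)$, or
\item[(B)] some other component contains a chain of size greater than $w$.
\end{itemize}
If all chains have size at most $w$, then an upper hook with $p+q$ maximal satisfies (A). If some component has both a chain of size at most $w$ and one of size greater than $w$, then two such chains meet a common hook. We may assume this is an upper hook, and (A) holds again. In the remaining case, some component has all its chains of size greater than $w$, and the upper hook meeting a smallest chain of $\al$ satisfies (B). This proves the claim.

Mark this hook, and put
\[
a=\min(c-1,w-p)\qquad\text{and}\qquad b=w-p-a.
\]
We will perform $p+b$ shortenings and $a$ merges, so $w$ flips in all. We keep the names $u,v$ for the ends of the marked hook as it moves. The fixed points split off by shortenings are placed in a set $F$, and are never used in merges. First shorten $p$ times at $u$, so that $t(u)=0$. All further flips are at $v$, and they preserve $t(u)=0$.
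\begin{itemize}
\item If $b=0$, merge with any $a$ of the $c-1$ other components.
\item If $b>0$ and (A) holds, then $a=c-1$. Merge with all the original cycles, so that $t(v)=q+r-T$. Then shorten $b$ times, and merge with the remaining components. For this we need $b\leq q+r-T$; that is,
\[
w\leq(p+q)+(r-T)+(c-1).
\]
This is clear if $p+q\geq w$. Otherwise $p+q\geq T/s$, so the right-hand side is an integer that is at least $(r+c-1)/s>\phi/s$, as required.
\item If $b>0$ and (A) fails, then $a=c-1$ and (B) holds. Merge with all the other components, using for the last merge the initial vertex of a chain of size greater than $w$. Then shorten $b\leq w$ times.
\end{itemize}
In all cases $|F|=p+b<r$. Indeed, if $b=0$ then $p\leq T/2<r$, while if $b>0$ then $p+b=w-c+1\leq\phi-c+1=r-1$.

There are now $c-a$ components outside $F$. Perform a closing flip, unless the marked hook is already a component. Let $U_0,\ldots,U_f$ be the successive marked hooks, and $\sigma_1,\ldots,\sigma_f$ the transpositions used. Then $f\in\{w,w+1\}$. If $w=0$, then $r=c=1$, so the closing flip was needed; thus $f\geq1$. We have arrived at
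\[
\sigma_f\cdots\sigma_1\al=e_{U_f}(\be\oplus1_F\oplus1_{U_f}),
\]
where $r(\be)=r-p-b\geq1$, $s(\be)=s-1$ and $c(\be)\leq c-a$. In particular, $\phi(\be)\leq\phi-w$. The result follows, since $\sigma_1\cdots\sigma_fe_{U_f}=e_{U_0}\cdots e_{U_f}$ by \eqref{eq:e}.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $(i,\al)$ is $m$-admissible, then it is a product of $m$ twisted idempotents, each of the same rank as $\al$.
\end{prop}

\begin{proof}
Factorisations on the parts may be combined using $\oplus$, so it is enough to treat a single part. Writing $s=s(\al)$ and $\phi=\phi(\al)$, we therefore assume that
\begin{equation}\label{eq:one}
r(\al)\geq1,\qquad i\leq(m-1)s,\qquad\phi+i\leq2(m-1)s.
\end{equation}
We use induction on $s$, for all degrees at once. If $s=0$, then \eqref{eq:one} forces $i=0$ and $n=1$, and the result is clear. Now let $s\geq1$. The hypotheses and conclusion are preserved by ${}^*$, so we may assume $\al=\ga(\be\oplus1_F\oplus1_{U_f})$ as in Lemma \ref{lem:peel}, with $\ga=e_{U_0}\cdots e_{U_f}$ and $w=\ceil{\phi/s}$. Put
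\[
j=\ceil{(\phi+i)/s}-\ceil{\phi/s},\qquad\text{so that}\qquad\floor{i/s}\leq j\leq\ceil{i/s}.
\]
Then $0\leq j\leq\min(i,m-1)$, and $f+j\leq w+j+1\leq2m-1$. By Lemma \ref{lem:walk}, $(j,\ga)$ is a product of $m$ twisted idempotents of rank $n-2$. Also
\begin{align*}
i-j&\leq\ceil{i(s-1)/s}\leq(m-1)(s-1),\\
\phi(\be)+i-j&\leq(\phi+i)-\ceil{(\phi+i)/s}\leq2(m-1)(s-1).
\end{align*}
By induction, $(i-j,\be)$ is a product of $m$ twisted idempotents of rank $r(\be)$. Adding $1_F$ to each, we obtain a factorisation of $(i-j,\be\oplus1_F)$ with factors of rank $r(\al)$. Lemma \ref{lem:combine} completes the proof.
\end{proof}

\subsection{Diagrams of rank zero}\label{sect:zero}

There are no twisted idempotents of rank $0$, so here the factors must have higher rank than their product. It turns out that the length depends only on $n$ and the level.

\begin{prop}\label{prop:zero}
Let $n=2s\geq4$ and $\al\in D_0$. Then $(i,\al)$ is a product of $m$ twisted idempotents if and only if $i+1\leq(m-1)(s-1)$, in which case the factors may be chosen from $D_2$.
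\end{prop}

\begin{proof}
Suppose $(i,\al)=\ve_1\star\cdots\star\ve_m$. Each $\ve_l$ has at most $s-1$ upper hooks, so each multiplication creates at most $s-1$ loops. Let $l\geq2$ be least with $\rank(\ve_1\cdots\ve_l)=0$. In the product graph of $\ve_1\cdots\ve_{l-1}$ and $\ve_l$, two transversals of the former are joined by a path. This path uses an upper hook of $\ve_l$, so there are at most $s-2$ loops. Thus $i\leq(m-1)(s-1)-1$.

Conversely, suppose $i+1\leq(m-1)(s-1)$, so that $m\geq2$. For perfect matchings $P,Q$ of $[n]$, let $\nu(P,Q)$ be the number of circuits of the multigraph $P\cup Q$. Let $[P,Q]\in\B_{n-1}$ be obtained from the diagram with upper hooks $P$ and lower hooks $Q'$ by deleting $n$ and $n'$, and joining their former partners. Every diagram of rank $1$ in $\B_{n-1}$ arises uniquely in this way, and
\[
c([P,Q])=\nu(P,Q),\qquad[P_1,Q_1]\star[P_2,Q_2]=\big(\nu(Q_1,P_2)-1,[P_1,Q_2]\big).
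\]
Let $\al$ have upper hooks $P$ and lower hooks $Q'$. The diagram $[P,Q]$ has $s-1$ upper hooks, and $\phi([P,Q])\leq s-1$. So $(i+1,[P,Q])$ is $m$-admissible, with a single part. By Proposition \ref{prop:sufficient} and Lemma \ref{lem:idem}, there are perfect matchings $P=P_1,Q_1,\ldots,P_m,Q_m=Q$ with
\[
\nu(P_l,Q_l)=1\ \text{ for all $l$},\qquad\sum_{l<m}\big(\nu(Q_l,P_{l+1})-1\big)=i+1.
\]
Fix $h<m$ with $\nu(Q_h,P_{h+1})\geq2$. Choose edges $a_l\in P_l$ and $b_l\in Q_l$ so that, for $l<m$, the edges $b_l$ and $a_{l+1}$ lie on the same circuit of $Q_l\cup P_{l+1}$ if and only if $l\neq h$. Removing $a_l$ and $b_l$ from the circuit $P_l\cup Q_l$ leaves two (possibly trivial) paths, each joining some $x\in a_l$ to some $y\in b_l$. Let $\ve_l\in D_2$ have these two transversals $\{x,y'\}$, upper hooks $P_l\sm\{a_l\}$, and lower hooks $(Q_l\sm\{b_l\})'$. It is a twisted idempotent, by Lemma \ref{lem:idem}.

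Now stack $\ve_1,\ldots,\ve_m$. For $l\neq h$, the hooks between $\ve_l$ and $\ve_{l+1}$ form $\nu(Q_l,P_{l+1})-1$ loops, and they connect the two transversals of $\ve_l$ to those of $\ve_{l+1}$. For $l=h$, they form $\nu(Q_h,P_{h+1})-2$ loops, and they connect the transversals of $\ve_h$ to each other, and likewise those of $\ve_{h+1}$. So the transversals make up two paths, giving the hooks $a_1$ and $b_m'$, and $\ve_1\star\cdots\star\ve_m=(i,\al)$.
\end{proof}

Propositions \ref{prop:necessary}, \ref{prop:sufficient} and \ref{prop:zero} together give our second main result.

\begin{thm}\label{thm:length}
Let $n\geq3$, let $I$ be an idempotent-generated ideal of $\Bnt$, and let $(i,\al)\in I$. Then the least number of idempotents of $I$ with product $(i,\al)$ does not depend on $I$, and is equal to
\[
\len(i,\al)=\begin{cases}
\min\{m:\text{$(i,\al)$ is $m$-admissible}\}&\text{if $\rank(\al)>0$}\\[1mm]
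1+\ceil{\dfrac{2(i+1)}{n-2}}&\text{if $\rank(\al)=0$.}
\end{cases}
\]
The factors may all be chosen of the same rank as $\al$ in the first case, and of rank $2$ in the second.\qed
\end{thm}

\subsection{Applications}\label{sect:applications}

We continue to assume $n\geq3$. Our first application is an analogue of Saito's estimate \cite{Saito}. Write $\fix(\al)$ for the number of fixed points of $\al$, and put $g(\al)=r(\al)+c(\al)-2\fix(\al)$.

\begin{cor}\label{cor:estimate}
Let $\al\in D_r$ with $0<r<n$, let $i\in\N$, and put
\[
\mu=\ceil{\frac{i+\max(i,g(\al))}{n-r}}.
\]
Then $\len(i,\al)\in\{\mu,\mu+1\}$. If $i\geq g(\al)$, then $\len(i,\al)=\mu+1$.
\end{cor}

\begin{proof}
Write $g=g(\al)$ and $n-r=2s$. Let $B$ be the set of non-fixed points, with one fixed point added if this is needed to make $r(B)\geq1$. Then $\phi(B)\leq g$, so $B$ and the remaining singletons show that $(i,\al)$ is $(\mu+1)$-admissible. Conversely, consider a partition as in Definition \ref{defn:adm}. By \eqref{eq:adm}, the parts without hooks are fixed points. Summing \eqref{eq:adm} over the other parts, of which there are at most $s$, gives $2i\leq2(m-1)s$ and $g+i\leq2ms$. Both assertions follow.
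\end{proof}

Next, we show that forbidding loops costs nothing once two factors are allowed. Theorem \ref{thm:length} therefore solves the length problem for $\B_n$ as well.

\begin{cor}\label{cor:untwisted}
Let $\al\in\B_n$ be singular, and let $m\geq2$. Then $\al$ is a product of $m$ idempotents in $\B_n$ if and only if $\len(0,\al)\leq m$.
\end{cor}

\begin{proof}
If $\rank(\al)=0$, then both conditions hold. Otherwise, if $\al$ is such a product, then $(i,\al)$ is $m$-admissible for some $i$, by Proposition \ref{prop:necessary}. Hence so is $(0,\al)$, and Proposition \ref{prop:sufficient} applies. The converse is clear.
\end{proof}

The \emph{depth} of an idempotent-generated semigroup is the least $m$ such that every element is a product of $m$ idempotents. Lengths in $I_{r;0}$ are unbounded, by Corollary \ref{cor:estimate}. However, we can find their maximum on each regular $\gD$-class, and hence the depth of each ideal $I_r=\{\al\in\B_n:\rank(\al)\leq r\}$ of $\B_n$ with $r<n$. We use the following theorem of Sissokho \cite{Sissokho}. Suppose a sequence of non-zero integers has sum $0$, and no non-empty proper subsequence has sum $0$. Then the number of positive terms times the number of negative terms is at most the sum of the positive terms.

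\begin{lemma}\label{lem:light}
Let $h\geq1$ be an integer, and suppose $1\leq r(\al)\leq h\,s(\al)+1$. Then $\len(0,\al)\leq1+\ceil{3h/4}$.
\end{lemma}

\begin{proof}
Call a non-empty invariant set $B$ \emph{light} if $r(B)\leq h\,s(B)+1$. Since $[n]$ is light, it has a partition into light sets, none of which is the disjoint union of two light sets. We claim that each part $B$ satisfies
\begin{equation}\label{eq:light}
c(B)-1\leq\ceil{h/2}s(B).
\end{equation}
List the integers $r(C)-h\,s(C)$, for the components $C\subseteq B$. Their sum is at most $1$; increase one of them, if necessary, to make it exactly $1$. No non-empty subsequence has sum $0$, since it and its complement would split $B$ into two light sets. So Sissokho's theorem applies to the list with $-1$ appended. Suppose the list itself has $a$ positive and $b$ negative terms. Then $a+b=c(B)$ and $b\leq s(B)$, and these negative terms have sum at least $-h\,s(B)$. Thus $a(b+1)\leq h\,s(B)+1$. If $a=1$, then $c(B)-1=b\leq s(B)$. If $a\geq2$, then $b\geq1$, so
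\[
2(c(B)-1)=a(b+1)-(a-2)(b-1)\leq h\,s(B)+1.
\]
In both cases \eqref{eq:light} follows. With $m=1+\ceil{3h/4}\geq2$, we obtain $\phi(B)\leq\ceil{3h/2}s(B)\leq2(m-1)s(B)$. By Remark \ref{rem:absorb}, $(0,\al)$ is $m$-admissible, and Proposition \ref{prop:sufficient} applies.
\end{proof}

\begin{thm}\label{thm:depth}
Let $n\geq3$ and $r\in I(n)\sm\{n\}$, and put
\[
d_{nr}=1+\ceil{\frac34\ceil{\frac{2(r-1)}{n-r}}}.
\]
\begin{itemize}
\item[\rm(i)] The greatest length of an element of $D_{r;0}$ is $d_{nr}$ if $r\geq2$, and is $2$ if $r\leq1$.
\item[\rm(ii)] The ideal $I_r$ of $\B_n$ has depth $d_{nr}$. In particular, $\B_n\sm\Sn$ has depth $\floor{(3n-2)/4}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) For $r=0$, use Theorem \ref{thm:length}. For $r=1$, use Lemma \ref{lem:light} with $h=1$, and note that a diagram with a component of rank $0$ is not a twisted idempotent. Now let $r=n-2s\geq2$, and put $h=\ceil{(r-1)/s}$. Lemma \ref{lem:light} gives the upper bound.

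For the lower bound, put $m=d_{nr}-1$. If $m=1$, take any $\al\in D_r$ with a cycle of size $2$; this is not even an idempotent of $\B_n$. If $m\geq2$, put $K=2(m-1)$, and write $K=3a+t+1$ with $a\in\N$ and $t\in\{0,1,2\}$. Since $K<3h/2$, we have $2a+t=\floor{2K/3}\leq h-1$, and so $r\geq(2a+t)s+2$. There is therefore some $\al\in D_r$ consisting of $s$ components with one upper hook and $t$ transversals each, together with $as+1$ cycles of size $2$ and some fixed points. Suppose $(0,\al)$ is $m$-admissible. If a part $B$ contains $y$ of the cycles of size $2$, then
\[
(t+1)s(B)+3y-2\leq\phi(B)\leq(3a+t+1)s(B),
\]
so $y\leq a\,s(B)$. Summing over the parts gives $as+1\leq as$, a contradiction.

(ii) Diagrams of rank at most $1$ are idempotents of $\B_n$, and $d_{nr}=1$ for $r\leq1$. For $r\geq2$, the upper bound follows from (i) and Theorem \ref{thm:length}, since $d_{nr}$ is non-decreasing in $r$. The lower bound follows from the examples just given and Corollary \ref{cor:untwisted}. Finally, $d_{n,n-2}=1+\ceil{3(n-3)/4}=\floor{(3n-2)/4}$.
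\end{proof}

It is natural to ask whether the search over partitions in Theorem \ref{thm:length} can be replaced by an easily computed formula that chooses between the two values in Corollary \ref{cor:estimate}. Our last result shows that it cannot, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{thm:NP}
Fix $m\geq2$. Given $n$ and a singular diagram $\al\in\B_n$, it is NP-complete to decide whether $\al$ is a product of $m$ idempotents, either in $\B_n$ or in $\Bnt$.
\end{thm}

\begin{proof}
The two problems coincide, by Corollary \ref{cor:untwisted}, and a factorisation is a certificate. We reduce from 3-\textsc{Partition}. An instance consists of positive integers $N,x_1,\ldots,x_{3p}$ with $N/4<x_l<N/2$ and $\sum x_l=pN$, and asks whether the $x_l$ can be divided into triples with sum $N$. This is NP-complete even when the numbers are written in unary \cite{GJ}.

Put $K=2(m-1)$. Let $\al$ consist of cycles of sizes $Kx_1,\ldots,Kx_{3p}$, and $p$ further components, each with $N+1$ upper hooks and $K-2$ transversals. This can be constructed in polynomial time. Suppose $B$ consists of $b$ of the latter components and the cycles indexed by a set $L$. With $i_B=0$, condition \eqref{eq:adm} becomes
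\begin{equation}\label{eq:NP}
\sum_{l\in L}(Kx_l+1)\leq b(KN+1)+2.
\end{equation}
A division into triples with sum $N$ therefore shows that $(0,\al)$ is $m$-admissible, with $b=1$ in every part.

Conversely, suppose $(0,\al)$ is $m$-admissible, with $p_1$ parts. By \eqref{eq:NP}, each part has $b\geq1$, so $p_1\leq p$. Summing \eqref{eq:NP} gives $p(KN+3)\leq p(KN+1)+2p_1$. Hence $p_1=p$, and every part has $b=1$ and $\sum_{l\in L}(Kx_l+1)=KN+3$. Since $x_l<N/2$, each part has $|L|\geq3$. So each has $|L|=3$ and $\sum_{l\in L}x_l=N$. The result now follows from Theorem \ref{thm:length}.
\end{proof}

\end{document}
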